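# Deconfinement in an Asymptotically Strong Magnetic Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deconfinement temperature $T_d$ of QCD in a very strong magnetic background, where the quarks are gapped and the gluons see a large longitudinal dielectric constant $1+\kappa$. We compute the one-loop renormalization group functions of this anisotropic gauge theory in closed form, for every value of the anisotropy. At fixed $\kappa$ and weak coupling, the theory flows to ordinary Yang-Mills theory with a reduced transverse speed of light. The transition is therefore of first order for three colors, and we obtain $T_d$ as a strictly decreasing function of $\kappa$. For light quarks we resum the leading double logarithms, taking the known dynamical quark mass as an input. At this accuracy $T_d$ is nonzero at every large field, but vanishes faster than any power of $eB$ as $eB\to\infty$. The window in which matter is deconfined and chiral symmetry is broken then widens without bound.

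## 1 Introduction

Hot QCD loses its chiral condensate and its confining string in the same narrow range of temperatures. A magnetic background couples directly only to quarks, so it tests how firmly the two phenomena are tied together.

Gatto and Ruggieri [1] studied this question in Polyakov-extended Nambu-Jona-Lasinio (PNJL) models. They found that both pseudo-critical temperatures increase with the field. Between the two lies a Constituent Quark Phase (CQP), deconfined but with broken chiral symmetry; see also [2]. Its relative width is about 12% at $eB\approx20m_\pi^2$, and at most about 2% when the four-quark vertex is entangled with the Polyakov loop. They left open the conflict with the decreasing critical temperature seen on the lattice [3].

That decrease has since been followed to much larger fields [4,5]; see [6] for a recent review. At $eB=9$ GeV$^2$ the transition is of first order and occurs at $63\pm5$ MeV [5]. The authors of [5] ask whether the critical temperature reaches zero at a finite field, levels off, or tends to zero asymptotically.

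The standard analytical description of very strong fields is due to Miransky and Shovkovy [7]. Magnetic catalysis [8] gives the quarks a mass $m$, and below $m$ an anisotropic pure gauge theory remains. They did not compute its loop expansion, and estimated its confinement scale by borrowing the isotropic beta function. Cohen and Yamamoto [9] assumed that this theory has a first order transition, and Endrődi [4] found numerical evidence for one. To our knowledge, neither its running at large anisotropy nor the limit of $T_d$ has been determined.

In this paper we compute the running and deduce $T_d$. We use two published inputs: the effective action of [7], and the first order transition of ordinary $SU(3)$ gauge theory [10]. The results of Sects. 2, 3.1 and 3.2 are controlled by weak coupling at fixed anisotropy. The limit $eB\to\infty$ with light quarks, in Sect. 3.3, is a leading-logarithm result, and its additional assumptions are stated there.

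## 2 Gluodynamics with a magnetic background

We work in Euclidean space, with $N$ colors, $N_f$ flavors, zero chemical potential and $\theta=0$. The field points along $x_3$. Indices $a=3,4$ are longitudinal and $i=1,2$ are transverse; $q$ and $k$ denote longitudinal and transverse momenta. Rotations in the two planes and the reflection $x_3\to-x_3$ allow three operators of dimension four:

$$
S=\frac12\int d^4x\Big[Z_\parallel F_{34}^2+Z_\perp F_{12}^2+Z\sum_{a,i}F_{ai}^2\Big]. \tag{1}
$$

The coupling is absorbed in the gauge field, and color indices are summed.

For $eB\gg m^2$, the lowest Landau level provides $|Q_feB|/2\pi$ two-dimensional fermions per unit area. Each contributes $1/(12\pi m_f^2)$ to $Z_\parallel$. At the scale $m$ of the lightest quark one thus has [7]

$$
Z=Z_\perp=\frac1{g^2},\qquad Z_\parallel=\frac{1+\kappa}{g^2},\qquad
\kappa=\frac{\alpha_s}{6\pi}\sum_f\frac{|Q_feB|}{m_f^2}, \tag{2}
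$$

where $g^2=4\pi\alpha_s$ is evaluated at $\sqrt{eB}$.

The substitution $x_i=s\,x_i'$, $A_i=A_i'/s$ maps $(Z_\parallel,Z,Z_\perp)$ to $(s^2Z_\parallel,Z,Z_\perp/s^2)$. It leaves the temperature unchanged, as well as

$$
\epsilon=\frac{Z_\parallel Z_\perp}{Z^2}. \tag{3}
$$

Choosing $s^2=Z/Z_\parallel$ gives

$$
S=Z\int d^4x'\Big[\tfrac14F_{\mu\nu}^2+\tfrac12\,\delta\,F_{12}^2\Big],\qquad \delta=\epsilon-1. \tag{4}
$$

No rescaling removes $\delta$, because the two gluon polarizations have different light cones.

### 2.1 The one-loop gluon operator

We expand (4) around a constant field in the Cartan subalgebra, which solves the equations of motion, and use the background Feynman gauge. Each positive root gives a complex vector field $w_\mu$. We denote by $H$ the field strength that it feels, and set $\Pi_\mu=-iD_\mu$. Its contribution to the effective action is

$$
\Gamma=\mathrm{Tr}\ln(\Delta_0+\delta V)-2\,\mathrm{Tr}\ln\Pi^2,\qquad \Delta_0=\Pi^2+2H\sigma . \tag{5}
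$$

Here $\sigma$ is the spin matrix in the plane of the background, with eigenvalues $\pm1$, and $V$ is the second variation of $F_{12}^2/2$. With $\mathcal Cw=\Pi_1w_2-\Pi_2w_1$, we have $V=\mathcal C^\dagger\mathcal C$ if the background has $F_{12}=0$, and $V=\mathcal C^\dagger\mathcal C+H\sigma$ if $F_{12}=H$.

We write the logarithmic divergence of $\Gamma$ per unit volume as

$$
-\,c\,\frac{H^2}{16\pi^2}\ln\frac{\Lambda_{UV}^2}{\mu^2}. \tag{6}
$$

Equivalently, $c$ is the coefficient of $u^2H^2$ in $16\pi^2u^2$ times the heat kernel at proper time $u$. A scalar with operator $\Pi^2$ has the factor $uH/\sinh uH$, so $c=-1/6$. Ordinary Yang-Mills theory has $c=11/3$.

The sum of $H^2$ over positive roots is $N/2$ times the squared background. Hence the corresponding coupling in (1) has logarithmic derivative $\bar Nc$ with respect to $\mu$, where

$$
\bar N\equiv N/8\pi^2 .
$$

### 2.2 The one-loop effective action

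Three orientations of the background give the three couplings.

*Longitudinal background, $F_{34}=H$.* The components $w_3,w_4$ and the ghosts give the factor $(uH/\sinh uH)(2\cosh2uH-2)$, hence $c=4$. The transverse components are two scalars, with operators $\Pi_a^2+k^2$ and $\Pi_a^2+\epsilon k^2$. Rescaling $k$ shows that they give $-1/6$ and $-1/(6\epsilon)$. Thus

$$
c_\parallel=\frac{23}6-\frac1{6\epsilon}. \tag{7}
$$

*Transverse background, $F_{12}=H$.* Now $w_3,w_4$ cancel the ghosts. On $w_1,w_2$ the operator $\Delta_0$ has eigenvalues $q^2+(2n+1)H\pm2H$. The pure gauge modes $w_i=\Pi_i\psi$ are annihilated by $V$. They have eigenvalues $q^2+(2n+1)H$ and give $-1/6$.

On their orthogonal complement $\Delta_0=q^2+V$, so there $V$ has eigenvalues $-H,3H,5H,\dots$. The heat kernel of $q^2+\epsilon V$ is

$$
\frac{H}{2\pi}\frac1{4\pi u}\Big[\frac1{2\sinh u\epsilon H}+2\sinh u\epsilon H\Big]
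=\frac1{16\pi^2u^2\epsilon}\Big[1+\frac{23}6(u\epsilon H)^2+\dots\Big].
$$

The negative eigenvalue is the Nielsen-Olesen mode [11], whose infrared instability does not affect the divergence. Therefore

$$
c_\perp=\frac{23}6\epsilon-\frac16=\epsilon\,c_\parallel . \tag{8}
$$

The last equality is required by the symmetry of (1) under exchange of the two planes. It checks both computations.

*Mixed background, $[\Pi_1,\Pi_3]=iH$.* Here $\det(\Delta_0+\delta\,\mathcal C^\dagger\mathcal C)=\det\Delta_0\,\det X$, where $X=1+\delta\,\mathcal C\Delta_0^{-1}\mathcal C^\dagger$ acts on scalars. Set $G=1/\Pi^2$. Since $\Pi_2=p_2$ commutes with all the other operators,

$$
X=1+\delta\Big[\Pi_1G\,\Pi_1+p_2^2\,\frac{\Pi^2}{\Pi^4-4H^2}\Big]. \tag{9}
$$

Using $\Pi^2\Pi_1=\Pi_1\Pi^2-2iH\Pi_3$, we find $\Pi^2X=W+\delta R$, with

$$
W=\epsilon\,\Pi_i^2+\Pi_a^2,\qquad R=-2iH\,\Pi_3G\,\Pi_1+4H^2p_2^2G^2+O(H^4). \tag{10}
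$$

To order $H^2$, then,

$$
\mathrm{Tr}\ln X=\big[\mathrm{Tr}\ln W-\mathrm{Tr}\ln\Pi^2\big]+\delta\,\mathrm{Tr}\,W^{-1}R-\frac{\delta^2}2\,\mathrm{Tr}\,(W^{-1}R)^2 . \tag{11}
$$

The bracket has no divergence of the form (6). Indeed, rescaling turns $W$ into $\Pi^2$ with field $\sqrt\epsilon H$, and multiplies the density of states by $1/\epsilon$.

For the other terms we use Weyl symbols, with product

$$
f\star h=fh+\tfrac{iH}2(\partial_{p_1}f\,\partial_{p_3}h-\partial_{p_3}f\,\partial_{p_1}h)+O(H^2).
$$

The logarithmic divergence comes from the part of the symbol of degree $-4$, and total derivatives do not contribute to it. Up to $O(H^2)$ the symbols of $G$ and $W$ are $1/p^2$ and $W_0=p^2+\delta k^2$, and

$$
p_3\star G\star p_1=\frac{p_1p_3}{p^2}-\frac{iH}2\,\frac{p^2-2(p_1^2+p_3^2)}{p^4}.
$$

The term of (11) linear in $H$ is odd in $p_1$ and drops out. The quadratic term, per unit volume, is

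$$
H^2\!\int\!\frac{d^4p}{(2\pi)^4}\left[\delta\,\frac{2(p_1^2+p_3^2)-p^2+4p_2^2}{p^4W_0}+\frac{2\delta^2p_1^2p_3^2}{p^4W_0^2}\right]. \tag{12}
$$

Averaging over the angle in each plane replaces the first numerator by $2k^2$, and $p_1^2p_3^2$ by $k^2q^2/4$. With $x=k^2/p^2$ the measure is $p^2dp^2dx/16\pi^2$. We obtain $c=11/3-I$, where

$$
I=\int_0^1\!dx\left[\frac{2\delta x}{1+\delta x}+\frac{\delta^2x(1-x)}{2(1+\delta x)^2}\right]
=1+\frac{(\epsilon-3)\ln\epsilon}{2(\epsilon-1)} . \tag{13}
$$

The integral form shows that $I$ is positive and increasing for $\epsilon>1$.

## 3 Analytical results

### 3.1 Running couplings

Let $\ell=\ln\epsilon$. Equations (7), (8) and (13) give

$$
\frac{dZ}{d\ln\mu}=\bar N\,b,\qquad
\frac{d\ln Z_\parallel}{d\ln\mu}=\frac{d\ln Z_\perp}{d\ln\mu}=\frac{\bar N}{Z}\,c_\parallel,\qquad
\frac{d\ell}{d\ln\mu}=\frac{\bar N}Z\,\gamma, \tag{14}
$$

with

$$
\boxed{\;b=\frac83-\frac{(\epsilon-3)\ln\epsilon}{2(\epsilon-1)},\qquad
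\gamma=2(c_\parallel-b)=2I+\frac13\Big(1-\frac1\epsilon\Big).\;} \tag{15}
$$

Near isotropy,

$$
b=\tfrac{11}3-\ell+\tfrac1{12}\ell^2+\dots,\qquad \gamma=\tfrac73\ell-\tfrac13\ell^2+\dots . \tag{16}
$$

This allows two checks. First, the Lorentz scalar part of (4), $Z(1+\delta/6)$, runs with coefficient $11/3+O(\delta^2)$, as it must. Second, $\delta$ has anomalous dimension $7Ng^2/24\pi^2$. This is the known value for the operator in the representation $(2,0)\oplus(0,2)$ [12,13]. A third check, at large $\epsilon$, appears in Sect. 3.3.

Since $\gamma>0$ for all $\epsilon>1$, the anisotropy always decreases towards the infrared. However, $b$ changes sign at $\epsilon\approx2.2\times10^2$, and behaves as $-\ell/2$ at large $\ell$. *In the strongly anisotropic theory gluons screen:* the coupling $1/Z$ first becomes weaker in the infrared. It starts to grow only after most of the anisotropy has been removed.

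The flow can be integrated. Define $\varphi$, up to normalization, and $\Phi$ by

$$
\frac{\varphi'}{\varphi}=\frac b\gamma,\qquad
\Phi(\ell)=\frac1{\varphi(\ell)}\int_0^\ell\frac{\varphi(v)}{\gamma(v)}\,dv , \tag{17}
$$

where primes denote $d/d\ell$. Then $Z/\varphi(\ell)$ and $Z_\perp/Z_\parallel$ are constant along the flow. At small $\ell$ we have $\varphi\propto\ell^{11/7}$, and $\Phi$ is the solution regular at $\ell=0$ of

$$
\gamma\,\Phi'+b\,\Phi=1 . \tag{18}
$$

### 3.2 The deconfinement temperature

We now fix $\kappa$, put $L=\ln(1+\kappa)$, and let $g\to0$. Along the flow $\ell$ stays in $[0,L]$, so higher loops give relative corrections $O(1/Z)$ uniformly. By (14) and (18), the variable $\tau=Z\Phi/\bar N$ obeys

$$
\frac{d\tau}{d\ln\mu}=1+O(1/\tau).
$$

Let $\mu_1$ be the scale at which $Z$ has fallen to a large value $Z_1$, independent of $g$. Integration gives $\ln(m/\mu_1)=\Phi(L)/\bar Ng^2+O(\ln g^{-1})$.

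Lorentz invariance keeps $\ell=0$ invariant to all orders. Together with the constancy of $Z/\varphi$ at one loop, this gives $\ell(\mu_1)=O\big((g^2Z_1)^{7/11}\big)\to0$. Operators of higher dimension are suppressed by powers of $\mu_1/m$.

At the scale $\mu_1$ the theory is therefore ordinary Yang-Mills theory in the rescaled coordinates, with coupling $1/Z_1$, up to perturbations that vanish with $g$. For $N=3$ its transition is of first order [10], a property stable under small perturbations. The transition temperature is a fixed multiple of $\mu_1$. Hence

$$
\boxed{\;\ln\frac m{T_d}=\frac{8\pi^2}{Ng^2}\,\Phi(L)+O(\ln g^{-1}).\;} \tag{19}
$$

The function $\Phi$ is strictly increasing, and satisfies

$$
\begin{aligned}
\Phi&=\tfrac3{11}\big(1+\tfrac16\ell+\tfrac1{60}\ell^2+\dots\big) &&(\ell\to0),\\
\Phi&\simeq\Phi_\infty\,e^{\ell/2}\,(\ell+\tfrac73)^{-23/6} &&(\ell\to\infty),\\
\Phi&\ge\tfrac3{11}\,e^{\ell/6} &&(\ell\ge0),
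\end{aligned} \tag{20}
$$

with $\Phi_\infty$ a positive constant. We prove these statements in turn.

*Small $\ell$ and monotonicity.* The series follows by inserting (16) in (18). Differentiating (18) gives $\gamma\Phi''+(\gamma'+b)\Phi'=I'\Phi>0$. At a first zero of $\Phi'$ this would force $\Phi''>0$, which is impossible since $\Phi'(0)>0$.

*Large $\ell$.* Up to exponentially small terms, $\gamma=\ell+7/3$ and

$$
\frac b\gamma=\frac{c_\parallel}\gamma-\frac12=\frac{23/6}{\ell+7/3}-\frac12 .
$$

We may thus normalize $\varphi\simeq e^{-\ell/2}(\ell+7/3)^{23/6}$. Then $\Phi_\infty=\int_0^\infty\varphi\,d\ell/\gamma$, which converges at both ends.

*The bound.* For $\Psi=\frac3{11}e^{\ell/6}$ we have $[\varphi(\Phi-\Psi)]'=\varphi\,(1-\gamma\Psi'-b\Psi)/\gamma$, and $\varphi(0)=0$. It therefore suffices to show that $\frac{11}3e^{-\ell/6}-b-\gamma/6\ge0$.

Write $I=\ell-h$, with $h=\frac\ell2\coth\frac\ell2-1$, and put $E(y)=e^{-y}-1+y$. The expression in question equals $\frac{11}3E(\ell/6)+\frac1{18}E(\ell)-\frac23h$. Since $E(y)\ge y^2/(2+y)$, it is enough that

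$$
h\le\frac{\ell^2(17+6\ell)}{6(12+\ell)(2+\ell)} . \tag{21}
$$

For $\ell\ge12$ this follows from $h\le\ell/2$, because $3\ell^2-25\ell-72>0$. For $\ell\le12$, Lambert's continued fraction for $\coth$ gives $h\le\ell^2(140+\ell^2)/[40(42+\ell^2)]$. Then (21) reduces to the positivity of

$$
4200-840\ell-152\ell^2+78\ell^3-3\ell^4=(\ell-4)^2(42\ell+184)+(1256-40\ell)+3\ell^3(12-\ell),
$$

which is manifest.

*String tensions.* In the infrared $\epsilon=1$, so the rescaling leading to (4) has $s=(Z_\perp/Z_\parallel)^{1/4}$. This ratio does not run, and $s$ is the transverse speed of light of the infrared theory. A transverse string of length $r$ has rescaled length $r/s$. At leading order, therefore,

$$
\frac{\sigma_\parallel}{\sigma_\perp}=s=(1+\kappa)^{-1/4}, \tag{22}
$$

while $T_d/\sqrt{\sigma_\parallel}$ has its ordinary Yang-Mills value.

*Heavy quarks.* The limit of fixed $\kappa$ is realized in QCD with quark masses of order $m\gg\Lambda_{QCD}$ and $eB\sim m^2/g^2$. Corrections to (2) are powers of $g^2$ times powers of $\ln(eB/m^2)\sim\ln g^{-2}$, and vanish in the limit. Comparing (19) with its value at $B=0$,

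$$
\lim_{m/\Lambda_{QCD}\to\infty}\ \frac{\ln[m/T_d(B)]}{\ln[m/T_d(0)]}=\frac{11}3\,\Phi(L)\ \ge\ (1+\kappa)^{1/6}. \tag{23}
$$

This is inverse magnetic catalysis of deconfinement, obtained without model parameters.

### 3.3 Light quarks and double logarithms

If $eB\to\infty$ at fixed current masses, $m$ is the dynamical mass. We take it from the gap equation of [7], whose solution gives

$$
m^2\simeq|eB|\,e^{-L},\qquad L\simeq\frac{2\pi}{C_F\,\alpha_s\ln(1/\alpha_s)},\qquad C_F=\frac{N^2-1}{2N}, \tag{24}
$$

up to powers of $\alpha_s$ in the first relation. Then $\bar Ng^2L\simeq N/[C_F\ln(1/\alpha_s)]\to0$, but $\bar Ng^2L^2\to\infty$. We cannot simply insert (24) in (19): the double logarithms must be summed first.

We use the usual power counting, in which each extra loop costs $1/Z$ and brings at most one logarithm for each plane. It is suggested by the invariance of $Z$ under separate rescalings of the two planes, and Sect. 2 confirms it at one loop. We assume it at higher orders and have not proved it there.

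The quadratic part of (1) shows that both $F_{12}$ and $F_{34}$ are frozen in the strip

$$
k_-\ll k\ll k_+,\qquad k_-=q\sqrt{Z/Z_\perp},\qquad k_+=q\sqrt{Z_\parallel/Z}. \tag{25}
$$

For $q<m$ its logarithmic width is $\ell/2$. For $q>m$ the quark loop gives $Z_\parallel\simeq M^2/g^2q^2$, where $M^2=(\alpha_s/\pi)\sum_f|Q_feB|\sim\kappa m^2$ [7]. The strip thus continues above $m$ with $k_+\simeq M$, and closes at $q\sim M$.

Inside the strip we may set $A_i=0$ and $A_a=iU^{-1}\partial_aU$. The action becomes

$$
S=\frac12\int d^2x_\parallel\int\frac{d^2k}{(2\pi)^2}\,K(k)\,|A_a(k)|^2,\qquad K=Zk^2 . \tag{26}
$$

This is a two-dimensional sigma model, similar to those used in high-energy scattering [14]. Its target is the group of maps from the transverse plane to $SU(N)$, with a left-invariant metric $K$. The metric runs as $dK/d\ln q=\mathrm{Ric}/2\pi$ [15].

For a left-invariant metric on a compact group, diagonal in a basis with totally antisymmetric structure constants, the Ricci tensor is [16]

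$$
\mathrm{Ric}_{rr}=\frac14\sum_{s,t}f_{rst}^2\,\frac{K_r^2-(K_s-K_t)^2}{K_sK_t}.
$$

In the Fourier basis this reads

$$
\mathrm{Ric}(p)=\frac N4\int\frac{d^2k}{(2\pi)^2}\,\frac{K(p)^2-[K(k+p)-K(k)]^2}{K(k)\,K(k+p)} . \tag{27}
$$

Let $Z$ depend slowly on $k$. After angular averaging, the region $k\ll p$ gives no logarithm. For $k\gg p$ the integrand tends to $-(p\cdot\nabla\ln K)^2$. Hence

$$
\frac{\partial Z(p,q)}{\partial\ln q}\simeq-\bar N\int_{\max(p,k_-)}^{k_+}\frac{dk}k\Big(1+\frac12\frac{\partial\ln Z}{\partial\ln k}\Big)^2 . \tag{28}
$$

For constant $Z$ and $p<k_-$ this equals $-\bar N\ell/2$. It reproduces the sign and the coefficient of the large-$\epsilon$ limit of (15) by an independent method.

On the solution below, the gradient term in (28) is of relative order $\bar Ng^2L$. By the power counting, so are the higher loops. Both can be dropped. The right side of (28) then depends on $Z$ only through the edges of the strip, and

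$$
Z(p,q)\simeq g^{-2}+\bar N\,\mathcal A(p,q).
$$

Here $\mathcal A$ is the area, in logarithmic variables, of the part of the strip with momenta above $p$ and $q$. For $t=\ln(m/q)\ge0$, the upper and lower edges give

$$
g^{-2}+\tfrac12\bar NLt\ \lesssim\ Z\ \lesssim\ g^{-2}+\tfrac12\bar NLt+\tfrac18\bar NL^2 . \tag{29}
$$

We follow this solution down to $t=L^2$. Over this range $Z$ changes by at most a power of $L$, so the edges move by only $O(\ln L)$, which is negligible against the width $L/2$. At the end $Z_*\simeq\bar NL^3/2$, uniformly across the strip. Moreover $\bar NL^2/Z_*\to0$. From this scale on the double logarithms are small, and (14) applies.

The couplings $Z_\parallel$ and $Z_\perp$ have no double logarithms, since $c_\parallel$ is bounded. By (14) and (29), gluon loops change their logarithms during the first stage by at most a constant times

$$
\bar Ng^2L+\int_0^{L^2}\frac{\bar N\,dt}{g^{-2}+\bar NLt/2}=\bar Ng^2L+O\Big(\frac{\ln L}L\Big)\to0 .
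$$

The product $Z^2\epsilon=Z_\parallel Z_\perp$ is therefore preserved. At the end of the first stage $Z_*e^{\ell_*/2}\simeq\sqrt\kappa/g^2$, and $\ell_*=L-O(\ln L)$.

The remaining running covers $Z_*\Phi(\ell_*)/\bar N$ units of $\ln\mu$. The large-$\ell$ form in (20) then gives

$$
\boxed{\;\ln\frac m{T_d}\simeq\frac{8\pi^2\,\Phi_\infty}{Ng^2}\,\frac{\sqrt\kappa}{(\ln\kappa)^{23/6}}.\;} \tag{30}
$$

This coincides with the large-$\kappa$ limit of (19). The double logarithms change $Z$ by a large factor, but they cancel in the combination that fixes $T_d$.

Finally, let $\xi=\ln(eB/\Lambda_{QCD}^2)$ and $\beta_0=(11N-2N_f)/3$, so that $\alpha_s\simeq4\pi/\beta_0\xi$. Equation (24) gives $L\simeq\beta_0\xi/(2C_F\ln\xi)$. Since $\ln(m/\Lambda_{QCD})\le\xi/2$ is negligible against (30),

$$
\ln\ln\frac{\Lambda_{QCD}}{T_d}\simeq\frac{\beta_0}{4C_F}\,\frac{\xi}{\ln\xi}. \tag{31}
$$

For $N=N_f=3$ the coefficient is $27/16$. It follows that $\ln(\Lambda_{QCD}/T_d)/\xi\to\infty$, so $T_d$ vanishes faster than any power of $eB$.

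## 4 Phase diagram in the $eB-T$ plane

With the assumptions of Sect. 3.3, three regions appear at asymptotically large field.

- For $T<T_d$, matter is confined and chiral symmetry is broken. This region ends on a first order line, which approaches $T=0$ according to (31) without reaching it.
- For $T_d<T\ll m$, matter is deconfined. Thermal quarks are Boltzmann suppressed, so the gap and the condensate persist. This is the CQP.
- The condensate can melt only when $T$ is no longer small compared with $m$, and $m$ grows as $(eB)^{1/2-o(1)}$ by (24). We do not compute the chiral restoration temperature itself.

The logarithmic width of the CQP is given by (30), and it diverges with the field.

### 4.1 Comparison with other computations

The models of [1] keep the scale $T_0$ of the Polyakov loop potential fixed. They therefore miss the effect of virtual quarks on the gluon running, which is what lowers $T_d$ in (19). Their rising deconfinement temperature, and the locking produced by the entangled vertex, cannot persist to asymptotic fields. The CQP that they identified does survive, and becomes parametrically wide.

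The estimate of [7] amounts to replacing $\Phi$ by its isotropic value $3/11$. It gives a confinement scale that is small over a wide range of fields, but eventually grows as $(eB)^{N_f/11N-o(1)}$. Equations (20) and (31) reverse this limit. The possibility of screening was mentioned in [7] for the region above $m$, but was not computed or used.

Section 3.2 derives, at weak coupling, the first order transition assumed in [9] and supported by the simulations of [4]. Among the alternatives raised in [5], our result selects an asymptotic approach to zero. The suppression of $\sigma_\parallel$ relative to $\sigma_\perp$ in (22) agrees qualitatively with the lattice [5] and with the strong-coupling estimate of [17].

Our expansion parameter for light quarks, $1/\ln(1/\alpha_s)$, decreases very slowly. We therefore make no quantitative claim at $eB\le9$ GeV$^2$, where the lattice still finds a single transition. Nor do we exclude additional structure at intermediate fields.

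Decreasing critical temperatures have also been obtained from large-$N$ arguments [18], from a bag model at weak fields [19], and from coupled quark and gluon mass generation [20]. These approaches do not compute the running of (1).

The infrared attraction of Lorentz invariance goes back to Nielsen and Ninomiya [21]. The one-loop calculations that we know expand around isotropy [12,22,23] or use an anisotropic cutoff [24]. The new element in (15) is the full dependence on $\epsilon$, including the change of sign of $b$. A reduction of the confinement scale by an *isotropic* dielectric constant was found in color superconductors [25], where a rescaling suffices.

The geometry of metrics like (26) was studied in [26,27]. Reference [27] reports a positive residue-regularized Ricci tensor. We use only the finite-dimensional formula with a cutoff, and the sign that we obtain is confirmed independently by (13).

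## 5 Conclusions

We have computed the one-loop running of the anisotropic gluodynamics that describes QCD in a strong magnetic background, for arbitrary anisotropy. At weak coupling and fixed $\kappa$, it gives a first order transition, the temperature (19), and the ratio of string tensions (22). These predictions can be tested in simulations of the action (1), which need no dynamical quarks.

For light quarks, the leading-logarithm resummation shows that $T_d$ tends to zero faster than any power of the field, while the quark gap grows. This conclusion relies on the dynamical mass of [7] and on the stated power counting of higher loops. An all-orders proof of that counting remains to be given. It also remains to locate the field at which the single transition seen on the lattice splits in two.
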